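\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\dq}{\overline{\partial}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[The weighted Dolbeault complex via dilations]
{Exactness of the Dolbeault complex with normal crossing weights via dilations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{32W05, 32A26, 32C35}
\keywords{Cauchy-Riemann equations, Cauchy transform, Dolbeault complex.}

\begin{abstract}
We give a short proof of Ruppenthal's theorem that the $L^p$-Dolbeault complex
with weights along a normal crossing divisor is a fine resolution, for all
$1\leq p\leq\infty$ and all real weights. The Cauchy transform is written as an
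integral of dilations. Each dilation multiplies the weighted norm by a constant,
so Minkowski's inequality gives the only estimate that is needed.
\end{abstract}

\maketitle

\section{Introduction}

When an $L^p$-function on a singular variety is pulled back to a resolution of
singularities, the Jacobian of the resolution appears as a weight. In suitable
local coordinates this weight is of the form
$$|z|^s=|z_1|^{s_1}\cdots|z_n|^{s_n},\qquad s\in\R^n.$$
Ruppenthal \cite{Ru1} introduced a Dolbeault complex adapted to such weights,
and applied it in \cite{Ru2} to the $\dq$-equation on cones. The purpose of this
note is to simplify the proof that the complex is exact. We begin with its
definition. Throughout, $1\leq p\leq\infty$ is fixed, $p'$ is the dual exponent,
$1/\infty=0$, and derivatives are taken in the sense of distributions.

\begin{defn}
For $U\subset\C^n$ open and $s\in\R^n$, let $|z|^sL^p_{0,q}(U)$ be the space of
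measurable $(0,q)$-forms $f$ on $U$ for which $\||z|^{-s}f\|_{L^p(U)}$ is
finite, and let $|z|^sL^p_{(0,q),loc}(U)$ be its local version. For $m\in\Z^n$,
put $\mathcal{I}^m\OO:=z^m\OO$, a sheaf of meromorphic functions, and
$$\dq_m f:=z^m\,\dq(z^{-m}f)$$
whenever $z^{-m}f$ and $\dq(z^{-m}f)$ are locally integrable.
\end{defn}

\begin{defn}\label{defn:k}
The $\dq$-weight $k=k(p,s)\in\Z^n$ has the entries
$$k_j:=\max\{m\in\Z:\ |\zeta|^{s_j}L^p_{loc}(\C)\subset|\zeta|^mL^1_{loc}(\C)\}.$$
The sheaf $|z|^s\mathcal{L}^p_{0,q}$ is given by
$$|z|^s\mathcal{L}^p_{0,q}(U):=\{f\in|z|^sL^p_{(0,q),loc}(U):\
\dq_kf\in|z|^sL^p_{(0,q+1),loc}(U)\}.$$
\end{defn}

The result to be proved is Theorem 1.5 of \cite{Ru1}:

\begin{thm}[Ruppenthal]\label{thm:main}
Let $1\leq p\leq\infty$, $s\in\R^n$ and $k=k(p,s)$. The sheaves
$|z|^s\mathcal{L}^p_{0,q}$ are fine, and the sequence
\begin{equation}\label{eq:complex}
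0\rightarrow\mathcal{I}^k\OO\hookrightarrow
|z|^s\mathcal{L}^p_{0,0}\xrightarrow{\ \dq_k\ }
|z|^s\mathcal{L}^p_{0,1}\xrightarrow{\ \dq_k\ }\cdots\xrightarrow{\ \dq_k\ }
|z|^s\mathcal{L}^p_{0,n}\rightarrow0
\end{equation}
is exact on $\C^n$.
\end{thm}

Consequently, the sections of this complex over an open set $U$ compute the
groups $H^q(U,\mathcal{I}^k\OO)$.

\vspace{1mm}
The main work in \cite{Ru1} is a weighted estimate for the Cauchy transform. It
is proved there in four cases, using bounds for integrals with two
singularities, a generalized Young inequality, and the H\"older regularity of
the transform. Later estimates of this kind are due to Zhang \cite{Zh}, who uses
the maximal function and the theory of Muckenhoupt weights, and to Khanh and
Nguyen \cite{KN}, who use Schur's test. Both papers assume $1<p<\infty$ and solve
the $\dq$-equation for $(0,1)$-forms. We know of no proof of Theorem
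\ref{thm:main} in its whole range other than the original one.

\vspace{1mm}
Our estimate comes from the identity
$$\int_\C\frac{f(\zeta)}{z-\zeta}\,dV(\zeta)
=\bar z\int_\C\frac{f(\lambda z)}{1-\lambda}\,dV(\lambda).$$
The weighted norm of $f(\lambda\,\cdot)$ is known exactly, so it suffices to take
norms under the integral sign. This works for all $p$ at once. The device is the
classical one for homogeneous kernels (see \cite[Theorem 319]{HLP} and
\cite[Theorem 6.20]{Fo}). Its closest precedent for $\dq$ is in the work of
Ruppenthal and Zeron \cite[Section 4]{RZ}, who combine an integral of dilations
with the Cauchy--Schwarz inequality to get $L^2$-estimates for compactly
supported $(0,1)$-forms on cones.

\vspace{1mm}
The passage to several variables is the Dolbeault--Grothendieck induction (see
\cite[Section 2.3]{Ho}), with the same operators as in \cite[Section 4]{Ru1}. We
shrink the domain in one variable at each step, so that only closed forms occur,
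and we compute directly with distributions. The homotopy formula with boundary
integrals, the approximation by smooth forms, and the error terms whose supports
are tracked in \cite{Ru1} are then not needed. The proof uses only H\"older's
inequality and its converse, Minkowski's integral inequality, Cauchy's formula
for test functions, and Weyl's lemma.

\vspace{1mm}
Section \ref{sec:cauchy} contains the estimate and Section \ref{sec:solution}
the induction. In Section \ref{sec:main} we deduce Theorem \ref{thm:main}, and
then note that the refinements given in \cite{Ru1} follow as well.

\section{Weighted $L^p$-Bounds for the Cauchy Transform}\label{sec:cauchy}

Call a real number $\tau$ \emph{admissible} if
$$\tau=0\qquad\text{or}\qquad-2<\tau-2/p<0,$$
and call $t\in\R^n$ admissible if all its entries are. Let
$P=D_1\times\cdots\times D_n$ be a bounded product domain in $\C^n$. The Cauchy
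transform in the $j$-th variable is
\begin{equation}\label{eq:T}
T_jf(z):=\frac1\pi\int_{D_j}
\frac{f(z_1,\dots,z_{j-1},\zeta,z_{j+1},\dots,z_n)}{z_j-\zeta}\,dV(\zeta),
\qquad z\in P,
\end{equation}
where $dV$ is area measure. On forms, $T_j$ acts on each coefficient.

\begin{thm}\label{thm:cauchy}
If $t\in\R^n$ and $t_j$ is admissible, then $T_j$ is bounded on $|z|^tL^p(P)$.
\end{thm}

We first check that these are the exponents that we need.

\begin{lem}\label{lem:weight}
The multi-index $t=s-k(p,s)$ is admissible, and $t_j-2/p\leq-1$ for all $j$.
For every admissible $t$,
\begin{equation}\label{eq:incl}
L^\infty(P)\subset|z|^tL^p(P)\subset L^1(P).
\end{equation}
\end{lem}

\begin{proof}
By H\"older's inequality and its converse, the inclusion
$|\zeta|^\tau L^p_{loc}(\C)\subset L^1_{loc}(\C)$ holds exactly when
$|\zeta|^\tau\in L^{p'}_{loc}(\C)$, that is, when
$$\tau=0\qquad\text{or}\qquad\tau>-2/p'=2/p-2.$$
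By Definition \ref{defn:k}, this is true for $\tau=t_j$ and false for
$\tau=t_j-1$, which gives the first assertion. If $t$ is admissible, then
$|z|^{-t}\in L^p(P)$ and $|z|^t\in L^{p'}(P)$, as one checks in each variable
separately. This gives \eqref{eq:incl}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cauchy}]
Extend functions on $P$ by zero, write $\|f\|$ for the norm in
$|z|^tL^p(\C^n)$, and choose $R$ with $D_j\subset\{|\zeta|<R\}$. We use
Minkowski's inequality $\|\int F_\lambda\,dV(\lambda)\|\leq\int\|F_\lambda\|\,dV(\lambda)$,
which is valid for all $1\leq p\leq\infty$ \cite[Theorem 6.19]{Fo}.

If $t_j=0$, the norm is invariant under translations in $z_j$, and so
$$\|T_jf\|\leq\frac1\pi\int_{|w|<2R}\frac{dV(w)}{|w|}\ \|f\|=4R\,\|f\|.$$

Otherwise we use dilations. For $\lambda\in\C\setminus\{0\}$ let
$f_\lambda(z):=f(z_1,\dots,\lambda z_j,\dots,z_n)$, so that
$\|f_\lambda\|=|\lambda|^{t_j-2/p}\|f\|$. The substitution $\zeta=\lambda z_j$
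in \eqref{eq:T} gives
\begin{equation}\label{eq:dilation}
|T_jf(z)|\leq\frac1\pi\int_\C\frac{|z_j|\,|f_\lambda(z)|}{|1-\lambda|}\,dV(\lambda).
\end{equation}
If $z\in P$ and $f_\lambda(z)\neq0$, then both $z_j$ and $\lambda z_j$ lie in
$D_j$, so $|z_j|\leq R/\max(1,|\lambda|)$. Hence
\begin{equation}\label{eq:bound}
\|T_jf\|\leq\frac R\pi\int_\C
\frac{|\lambda|^{t_j-2/p}}{|1-\lambda|\,\max(1,|\lambda|)}\,dV(\lambda)\ \|f\|.
\end{equation}
The singularity at $\lambda=1$ is integrable. The integral converges at $0$
because $t_j-2/p>-2$, and at infinity because $t_j-2/p<0$.

Both estimates bound the integral of the absolute value in \eqref{eq:T}, so they
also show that \eqref{eq:T} converges for almost every $z$.
\end{proof}

\section{Local Solution of the $\dq$-Equation with Admissible Weights}\label{sec:solution}

Let $t$ be admissible, and let $Q=G_1\times\cdots\times G_n\subset\subset P$ be
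a second product domain. Choose $\chi_j\in C^\infty_{cpt}(D_j)$ with $\chi_j=1$
on $G_j$, and regard it as a function of $z_j$. We abbreviate
$\partial/\partial\bar z_j$ by $\partial_{\bar j}$.

For $q\geq1$ and a given index $j$, write $f\in|z|^tL^p_{0,q}(P)$ as
$f=d\bar z_j\wedge g+h$, where $g$ and $h$ do not contain $d\bar z_j$, and set
$$A_jf:=T_j(\chi_j\,g),\qquad B_jf:=T_j\big((\partial_{\bar j}\chi_j)\,h\big).$$
By Theorem \ref{thm:cauchy}, these operators are bounded from
$|z|^tL^p_{0,q}(P)$ to $|z|^tL^p_{0,q-1}(P)$ and $|z|^tL^p_{0,q}(P)$,
respectively. By \eqref{eq:incl}, all of these forms are integrable.

\begin{lem}\label{lem:step}
Let $P'\subset P$ be a product domain whose $j$-th factor is $D_j$. If
$\dq f=0$ on $P'$, then $\chi_jf=\dq A_jf+B_jf$ on $P'$.
\end{lem}

\begin{proof}
On test functions $\varphi\in C^\infty_{cpt}(P')$, the operator $T_j$ is
convolution with $1/(\pi z_j)$ in the $j$-th variable. It commutes with all
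derivatives, and $T_j\partial_{\bar j}\varphi=\varphi$ by Cauchy's formula. If
$v$ is a distribution on $P'$ supported in $\{z_j\in\operatorname{supp}\chi_j\}$,
define $T_jv$ by $\langle T_jv,\varphi\rangle:=-\langle v,T_j\varphi\rangle$.
This makes sense because the supports of $v$ and $T_j\varphi$ meet in a compact
subset of $P'$, and it agrees with \eqref{eq:T} for integrable $v$. By
transposition, $T_j$ commutes with derivatives on such distributions, and
$\partial_{\bar j}T_jv=T_j\partial_{\bar j}v=v$.

Let $\dq'$ denote the $\dq$-operator in the variables other than $z_j$. The
terms containing $d\bar z_j$ in the equation $\dq f=0$ give
$\dq'g=\partial_{\bar j}h$. Therefore
\begin{align*}
\dq A_jf&=d\bar z_j\wedge\chi_jg+T_j(\chi_j\,\dq'g)\\
&=d\bar z_j\wedge\chi_jg+T_j\big(\partial_{\bar j}(\chi_jh)-(\partial_{\bar j}\chi_j)h\big)
=\chi_jf-B_jf.\qedhere
\end{align*}
\end{proof}

Now suppose that $\dq f=0$ on $P$. For $0\leq j\leq n$, put
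$$f_j:=B_j\cdots B_1f,\qquad
P_j:=G_1\times\cdots\times G_j\times D_{j+1}\times\cdots\times D_n,$$
so that $f_0=f$, $P_0=P$ and $P_n=Q$. If $f_{j-1}$ is $\dq$-closed on $P_{j-1}$,
then Lemma \ref{lem:step} gives
\begin{equation}\label{eq:step}
f_{j-1}=\dq A_jf_{j-1}+f_j\qquad\text{on }P_j,
\end{equation}
because $\chi_j=1$ there. Thus $f_j$ is $\dq$-closed on $P_j$, and by induction
\eqref{eq:step} holds for $j=1,\dots,n$.

The operator $B_j$ discards the terms containing $d\bar z_j$ and changes only
the coefficients of the others. So $f_n$ contains none of
$d\bar z_1,\dots,d\bar z_n$, and $f_n=0$ since $q\geq1$. Adding the equations
\eqref{eq:step} on $Q$, we have proved:

\begin{thm}\label{thm:solution}
Let $t$ be admissible and $1\leq q\leq n$. The operator
$$J:=\sum_{j=1}^nA_jB_{j-1}\cdots B_1:\ |z|^tL^p_{0,q}(P)\rightarrow|z|^tL^p_{0,q-1}(P)$$
is bounded, and $\dq Jf=f$ on $Q$ whenever $\dq f=0$ on $P$.
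\end{thm}

\section{Deduction of Theorem \ref{thm:main}}\label{sec:main}

Put $t:=s-k$, which is admissible by Lemma \ref{lem:weight}. Multiplication by
$z^{-k}$ is an isomorphism from \eqref{eq:complex} onto the sequence
$$0\rightarrow\OO\hookrightarrow\mathcal{F}^0\xrightarrow{\ \dq\ }\mathcal{F}^1
\xrightarrow{\ \dq\ }\cdots\xrightarrow{\ \dq\ }\mathcal{F}^n\rightarrow0,$$
where $\mathcal{F}^q$ is the sheaf of $(0,q)$-forms $f$ such that $f$ and
$\dq f$ have coefficients in $|z|^tL^p_{loc}$. By the Leibniz rule,
$\mathcal{F}^q$ is a module over the smooth functions, and hence fine.

By \eqref{eq:incl}, holomorphic functions belong to $\mathcal{F}^0$, and
sections of $\mathcal{F}^0$ are locally integrable. Weyl's lemma then shows that
the kernel of $\dq$ in $\mathcal{F}^0$ is $\OO$.

Finally, let $q\geq1$ and let $f$ be a $\dq$-closed germ of $\mathcal{F}^q$ at
any point $a\in\C^n$. Choose polydiscs $Q\subset\subset P$ centered at $a$, so
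small that $f$ is represented by a $\dq$-closed form in $|z|^tL^p_{0,q}(P)$. By
Theorem \ref{thm:solution}, $Jf\in\mathcal{F}^{q-1}(Q)$ and $\dq Jf=f$ on $Q$.
This completes the proof of Theorem \ref{thm:main}. \qed

\vspace{2mm}
We close with two complements, which are not used above. First, the proof needed
nothing about $k$ except that $s-k$ is admissible. So it also gives:

\begin{thm}
Theorem \ref{thm:main} remains true if $k$ is replaced, both in
\eqref{eq:complex} and in the definition of the sheaves, by any $m\in\Z^n$ for
which $s-m$ is admissible.
\end{thm}

This covers the modified weight $\widetilde k$ of \cite[Theorem 5.1]{Ru1}, where
$\widetilde k_j$ is the least integer $m$ with
$\zeta^m\in|\zeta|^{s_j}L^p_{loc}(\C)$. Indeed, $\tau=s_j-\widetilde k_j$
satisfies $\tau=0$ or $\tau<2/p$, and minimality gives $\tau+1\geq2/p$.

\vspace{1mm}
Second, the gain of weight in \cite[Theorems 2.1 and 4.4]{Ru1} comes from the
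same estimate. Let $t=s-k(p,s)$ and $0<\epsilon\leq1$. We claim that
$$T_1:|z|^tL^p(P)\rightarrow|z_1|^{1-\epsilon}|z|^tL^p(P)$$
is bounded. If $t_1-2/p>-2$, divide \eqref{eq:dilation} by $|z_1|^{1-\epsilon}$.
This replaces $R/\max(1,|\lambda|)$ in \eqref{eq:bound} by its $\epsilon$-th
power, and the integral still converges because $t_1-2/p\leq-1$. Otherwise
$t_1=0$ and $p=1$, and the claim follows from Fubini's theorem and
$$|z_1|^{\epsilon-1}|z_1-\zeta|^{-1}\leq|z_1|^{\epsilon-2}+|z_1-\zeta|^{\epsilon-2}.$$
In each summand of $J$, the operator applied first is $A_1$ or $B_1$. By Theorem
\ref{thm:cauchy}, the remaining ones are bounded whatever the exponent of
$|z_1|$ may be. Hence $J$ is bounded into
$|z_1|^{1-\epsilon}|z|^tL^p_{0,q-1}(P)$. After reversing the order of the
coordinates, $z^kJz^{-k}$ is a solution operator for $\dq_k$ with the gain
$|z_n|^{1-\epsilon}$ stated in \cite{Ru1}.

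\end{document}
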